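\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\DN}{\mathrm{DN}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\uj}{^{(j)}}
\newcommand{\ujk}{^{(j,k)}}
\newcommand{\ua}{^{(\alpha)}}
\newcommand{\uab}{^{(\alpha,\beta)}}
\newcommand{\ab}{\alpha\beta}

\begin{document}

\title{A short proof of multivariate discrete normal approximation
under local dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two theorems of Barbour \& Xia
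(2019) on approximating an integer valued random vector by a discrete normal
distribution in total variation. One theorem concerns locally dependent sums,
and the other concerns the sum of the marks of a marked point process. The
vector is spread uniformly over its lattice cell, and ordinary Gaussian
interpolation is then applied. Neither a discrete Stein equation nor any
truncation estimate is needed. The resulting bounds have explicit constants
and fewer terms than the original bounds, which they imply.
\end{abstract}

\noindent\textit{Key words and phrases}: Discrete normal distribution, total
variation distance, Stein's method, Gaussian interpolation, local dependence,
Palm distribution.

\medskip
\noindent\textit{AMS 2020 Subject Classification}: Primary 60F05; secondary
60E15, 60G55.

\section{Introduction}

In this paper, we give a short proof of the bounds of Barbour \& Xia (2019) for
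the total variation distance between the law of a locally dependent sum
$W\in\Z^d$ and the discrete normal distribution $\DN_d(\mu,V)$. This
distribution gives each $z\in\Z^d$ the $\mathcal N_d(\mu,V)$-probability of the
cube $z+Q$, where $Q:=[-1/2,1/2)^d$. For a sum of $n$ well behaved terms, the
bounds are of order $n^{-1/2}\log n$, the order that Rinott \& Rotar (1996)
obtained for convex sets and bounded summands.

The original proof, the only one that we know of, rests on an abstract theorem
of Barbour, Luczak \& Xia (2018a,b), which is reached through the equilibrium
distributions of Markov jump processes. The solutions of the corresponding
discrete Stein equation are controlled only on a ball, and so each step of the
subsequent expansion is accompanied by truncation estimates. For $d=1$, there is
a more direct route. Fang (2014) applies the Stein equation of the continuous
normal distribution to indicators of unions of unit intervals, and controls the
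remainder by the distance between a conditional law of $W$ and its unit
translate. This is the earlier argument closest to ours. It uses the boundedness
of the derivative of the solution, whose analogue fails for $d\ge2$.

We nonetheless work with the continuous normal distribution in all dimensions.
Throughout, $W$ is a random vector in $\Z^d$ with mean $\mu$ and positive
definite covariance matrix $V$, whose smallest eigenvalue is $\lambda$ and whose
condition number is $\rho(V)$. We set
\[
 m:=\lceil d^{-1}\Tr V\rceil,\qquad \kappa:=m/\lambda,
\]
and always assume that $m\ge2$. Since $m\ge\lambda\ge(m-1)/\rho(V)$, we have
\begin{equation}\label{kappa}
 1\le\kappa\le2\rho(V).
\end{equation}
We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell_1$ norms,
$\|\cdot\|$ for the spectral norm, and $e^{(1)},\dots,e^{(d)}$ for the coordinate
vectors. A random vector $Y\in\Z^d$ is called \emph{$\e$-smooth} if
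\[
 \dtv\bigl(\law(Y),\law(Y+e^{(i)})\bigr)\le\e,\qquad 1\le i\le d.
\]
It is \emph{$\e$-smooth given $\mathcal F$} if its conditional law given
$\mathcal F$ almost surely has this property. By convexity, conditioning on less
preserves $\e$-smoothness. Finally, $U$ is uniformly distributed on $Q$,
independently of everything else, and $\mathcal G$ is the set of $C^1$ maps
$g\colon\R^d\to\R^d$ such that, everywhere,
\[
 |g|\le K_1:=\lambda^{-1/2},\qquad \|\nabla g\|\le K_2:=\lambda^{-1}\log m,
\]
where $\nabla g$ is the Jacobian matrix. The following theorem, proved in
Section~\ref{proofs}, takes the place of the abstract theorem mentioned above.

\begin{theorem}\label{general}
If $W$ is $\e$-smooth, then
\begin{align}
 \dtv\bigl(\law(W),\DN_d(\mu,V)\bigr)
 &\le d\e+(d/\lambda)^{1/2}\notag\\
 &\quad+\sup_{g\in\mathcal G}
 \bigl|\E\{(W-\mu)^Tg(W+U)-\Tr(V\nabla g(W+U))\}\bigr|.\label{stein}
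\end{align}
\end{theorem}

The reason for adding $U$ is that it extends smoothness from integer shifts to
real shifts (Lemma~\ref{shift}). This is used twice. First, it allows Gaussian
noise on the scale of the lattice to be added to $W+U$ at a cost of $d\e$, and
this much noise keeps $\nabla g$ bounded, up to the factor $\log m$. Secondly, it
controls the Taylor remainders in the local dependence argument, with no bound on
any further derivative of $g$.

The tools being combined are familiar. The interpolation is a form of the
Ornstein--Uhlenbeck solution to Stein's equation of Barbour (1990) and G\"otze
(1991), and smoothing at the price of a logarithm appears in G\"otze (1991) and
in Rinott \& Rotar (1996). Adding a uniform vector is a standard way of comparing
lattice and continuous laws; see, for instance, Carter (2002). Smoothness under
unit shifts was used with Stein's method by Barbour \& Xia (1999), and under local
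dependence by R\"ollin (2008). R\"ollin \& Ross (2015) use it to strengthen
bounds in weaker metrics, typically with some loss in rate. The two-stage
decomposition is that of Barbour, Karo\'nski \& Ruci\'nski (1989), and we follow
Barbour \& Xia (2019) in its Palm version and in the choice of error terms.

Section~\ref{main} states the two main theorems, and checks that they contain
those of Barbour \& Xia (2019). Section~\ref{graph} specializes the first of them
to intersection graph dependence. The proofs, in Section~\ref{proofs}, use no
outside results other than the formulae defining Palm distributions.

\section{Main theorems}\label{main}

We keep the settings and normalizations of Barbour \& Xia (2019), so that the
bounds can be compared term by term. As a measure of the dependence of $S$ on
$Y$, we use
\[
 c(S\mid Y):=\E\bigl|\E(S\mid Y)-\E S\bigr|.
\]

First, let $W=\sum_{j=1}^nX\uj$, where $X\uj\in\R^d$ has mean $\mu\uj$. Suppose
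that, for $1\le j\le n$ and $1\le k\le n_j$,
\begin{equation}\label{dec}
 W=W\uj+Z\uj,\qquad Z\uj=\sum_{k=1}^{n_j}\tX\ujk,\qquad W\uj=W\ujk+Z\ujk,
\end{equation}
with $W\uj$, $\tX\ujk$ and $W\ujk$ in $\Z^d$. The dependence coefficients are
\begin{align*}
 \chi_1&:=(dm)^{-1/2}\sum_j c(X\uj\mid W\uj);\\
 \chi_2&:=d^{-3}m^{-1}\sum_{j,k}\sum_{i,l=1}^d
   \bigl\{c(X_i\uj\tX_l\ujk\mid W\ujk)+c(\mu_i\uj\tX_l\ujk\mid W\ujk)\bigr\};\\
 \chi_3&:=(dm)^{-1}\sum_j\E\bigl\{|\E(X\uj\mid W\uj)-\mu\uj|\,|W\uj-\mu|\bigr\}.
\end{align*}
With $x_j:=|X\uj|+|\mu\uj|$, the moment sums are
\[
 H_0:=d^{-1/2}m^{-1}\sum_j\E|X\uj|,\qquad
 H_1:=(dm)^{-1}\sum_{j,k}\E\{x_j|\tX\ujk|\},
\]
and $H_2$, defined as $d^{-3/2}m^{-1}$ times the largest of
\begin{gather*}
 \sum_j\E\{x_j|Z\uj|^2\},\qquad
 \sum_{j,k}\E\{x_j|\tX\ujk|\,|Z\ujk|\},\\
 \sum_{j,k}\E\{x_j|\tX\ujk|\}\,\E|Z\ujk|,\qquad
 \sum_{j,k}\E\{x_j|\tX\ujk|\}\,\E|Z\uj|.
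\end{gather*}

\begin{theorem}\label{sums}
Suppose that \eqref{dec} holds and that $H_1<\infty$. Suppose also that each
$W\uj$ is $\e$-smooth given $(X\uj,Z\uj)$, and that each $W\ujk$ is $\e$-smooth
given $(X\uj,\tX\ujk,Z\ujk)$. Then
\begin{align*}
 \dtv\bigl(\law(W),\DN_d(\mu,V)\bigr)
 &\le d\e+(d\kappa)^{1/2}\{m^{-1/2}+\chi_1\}\\
 &\quad+\kappa\log m\,\{7d^2H_2\e+d^3\chi_2+d\chi_3\}.
\end{align*}
\end{theorem}

For the second setting, let $\Xi$ be a simple point process on a locally compact
second countable Hausdorff space $\Gamma$, whose point at $\alpha$, if there is
one, carries a mark $X\ua\in\Z^d$, and let $W=\int_\Gamma X\ua\,\Xi(d\alpha)$.
The moment measures $\nu(d\alpha):=\E\,\Xi(d\alpha)$ and
$\nu_2(d\alpha,d\beta):=\E\{\Xi(d\alpha)\Xi(d\beta)\}$, the latter including the
diagonal, are taken to be $\sigma$-finite. The Palm distributions $\pr_\alpha$
and $\pr_{\ab}$, with $\pr_{\alpha\alpha}=\pr_\alpha$, are defined by the Campbell
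formulae
\begin{equation}\label{campbell}
 \E\int F_\alpha\,\Xi(d\alpha)=\int\E_\alpha F_\alpha\,\nu(d\alpha),\qquad
 \E\iint F_{\ab}\,\Xi(d\beta)\Xi(d\alpha)=\int\E_{\ab}F_{\ab}\,d\nu_2,
\end{equation}
valid for jointly measurable random $F$ that are non-negative or absolutely
integrable (Kallenberg 2017, Chapter~6). Let $D\subset\Gamma^2$ be measurable,
with sections $D_\alpha:=\{\beta\colon(\alpha,\beta)\in D\}$. In place of
\eqref{dec}, suppose that, for $\alpha\in\Gamma$ and $\beta\in D_\alpha$,
\begin{equation}\label{dec2}
 W=W\ua+Z\ua,\qquad Z\ua=\int_{D_\alpha}\tX\uab\,\Xi(d\beta),\qquad
 W\ua=W\uab+Z\uab,
\end{equation}
all the vectors being jointly measurable and $\Z^d$-valued.

With $\mu\ua:=\E_\alpha X\ua$, we have
$W-\mu=\int X\ua\,\Xi(d\alpha)-\int\mu\ua\,\nu(d\alpha)$. The two integrals can be
handled together, if we label them $r=1,2$ and use the following notation, in
which the dependence of $\xi$ on $r$ and $\alpha$ is suppressed:
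\[
 \begin{array}{c|cccc}
  &\xi&\pr^r_\alpha&\pr^r_{\ab}&\tau_r\\[2pt]\hline
  \rule{0pt}{14pt}r=1&X\ua&\pr_\alpha&\pr_{\ab}&\nu_2\\
  r=2&\mu\ua&\pr&\pr_\beta&\nu\times\nu
 \end{array}
\]
The same indices are attached to $\E$, $\law$ and $c$. For both values of $r$,
\eqref{campbell} gives
\begin{equation}\label{campbell2}
 \int_\Gamma\E^r_\alpha\Bigl\{\int_{D_\alpha}F_{\ab}\,\Xi(d\beta)\Bigr\}
 \nu(d\alpha)=\int_D\E^r_{\ab}F_{\ab}\,d\tau_r .
\end{equation}
The dependence coefficients and moment sums now become
\begin{align*}
 \chi_1&:=(dm)^{-1/2}\int_\Gamma c_\alpha(X\ua\mid W\ua)\,\nu(d\alpha);\\
 \chi_2&:=d^{-3}m^{-1}\sum_r\int_D\sum_{i,l=1}^d
      c^r_{\ab}(\xi_i\tX_l\uab\mid W\uab)\,d\tau_r;\\
 \chi_3&:=(dm)^{-1}\int_\Gamma\E_\alpha\bigl\{|\E_\alpha(X\ua\mid W\ua)-\mu\ua|\,
      |W\ua-\mu|\bigr\}\,\nu(d\alpha);\\
 H_0&:=d^{-1/2}m^{-1}\int_\Gamma\E_\alpha|X\ua|\,\nu(d\alpha);\\
 H_1&:=(dm)^{-1}\sum_r\int_D\E^r_{\ab}\{|\xi|\,|\tX\uab|\}\,d\tau_r,
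\end{align*}
and $H_2$ is $d^{-3/2}m^{-1}$ times the largest of
\begin{gather*}
 \sum_r\int_\Gamma\E^r_\alpha\{|\xi|\,|Z\ua|^2\}\,\nu(d\alpha),\qquad
 \sum_r\int_D\E^r_{\ab}\{|\xi|\,|\tX\uab|\,|Z\uab|\}\,d\tau_r,\\
 \sum_r\int_D\E^r_{\ab}\{|\xi|\,|\tX\uab|\}\,\E|Z\uab|\,d\tau_r,\qquad
 \sum_r\int_D\E^r_{\ab}\{|\xi|\,|\tX\uab|\}\,\E|Z\ua|\,d\tau_r.
\end{gather*}
We assume the following, for $r=1,2$, for $\nu$-almost all $\alpha$ and for
$\tau_r$-almost all $(\alpha,\beta)\in D$.
\begin{itemize}
 \item[(a)] Under $\pr^r_\alpha$, $W\ua$ is $\e$-smooth given $(\xi,Z\ua)$.
 \item[(b)] Under $\pr^r_{\ab}$, $W\uab$ is $\e$-smooth given
   $(\xi,\tX\uab,Z\uab)$; under $\pr$, it is $\e$-smooth given $Z\uab$.
 \item[(c)] The distances $\dtv(\law_\alpha(W\ua),\law(W\ua))$ and
   $\dtv(\law^r_{\ab}(W\uab),\law(W\uab))$ are at most $\eta$, and
   $|\E_\alpha W\ua-\E W\ua|\le\zeta$.
\end{itemize}
To ensure that the integrals in the proof exist, we also assume that
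\begin{equation}\label{finite}
 H_0+H_1+\int_\Gamma|\mu\ua|\,\bigl(\E_\alpha|W\ua|+\E|W\ua|\bigr)\,
 \nu(d\alpha)<\infty .
\end{equation}

\begin{theorem}\label{marked}
If \eqref{dec2}, \eqref{finite} and {\rm(a)--(c)} hold, then
\begin{align*}
 \dtv\bigl(\law(W),\DN_d(\mu,V)\bigr)
 &\le d\e+(d\kappa)^{1/2}\{m^{-1/2}+\chi_1+2m^{1/2}H_0\eta\}\\
 &\quad+\kappa\log m\,\{7d^2H_2\e+d^3\chi_2+d\chi_3+2dH_1\eta+d^{1/2}H_0\zeta\}.
\end{align*}
\end{theorem}

Because $1\le\kappa\le2\rho(V)$ and $7\log m>2$, comparing the coefficients of
each term gives the following weaker statement.

\begin{corollary}\label{BX}
Under the conditions of Theorem~\ref{marked}, or under those of
Theorem~\ref{sums} with $\eta=\zeta=0$,
\begin{align*}
 &\dtv\bigl(\law(W),\DN_d(\mu,V)\bigr)\\
 &\quad\le14\rho(V)\,d^3\log m\,\bigl\{(d+H_2)\e+(d+H_0+H_2+m^{-1/2}H_1)m^{-1/2}
    +\chi_1+\chi_2+\chi_3\\
 &\hspace{11em}+\eta(d^{-2}m^{1/2}H_0+d^{-1}H_1)+d^{-3/2}H_0\zeta\bigr\}.
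\end{align*}
\end{corollary}

Corollary~\ref{BX} contains Theorems 2.1 and 2.2 of Barbour \& Xia (2019), with
their unspecified constant equal to $14\rho(V)$, and for all $m\ge2$. Our
$\e$, $\eta$ and $\zeta$ are their $\e_W$ (or $\e_W'$), $\e_W''$ and $\e_W'''$.
The quantities $H_0$, $H_1$, $H_2$ and $\chi_3$ are the same as theirs, while
their $\chi_1$ and $\chi_2$ include further non-negative terms. Their smoothness
assumptions imply ours, since they condition on at least as much. Their bound is
infinite unless $H_0$ and $H_1$ are finite, and their second moment assumptions
make $\E_\alpha|W\ua|+\E|W\ua|$ essentially bounded, so that \eqref{finite}
follows. We have no other use for those assumptions.

Two points of notation in their second theorem need comment. First, its
conditions on pairs $(\alpha,\beta)$ are all labelled `$\nu_2$-a.s.'. Those
corresponding to $r=2$ are applied in their proof, as in ours, under integrals
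with respect to $\nu\times\nu$, and we read them accordingly. This makes no
difference if $\nu\times\nu\ll\nu_2$ on $D$, as for a Poisson process. Secondly,
they take $W^{(\alpha,\alpha)}=W\ua$ and $Z^{(\alpha,\alpha)}=Z\ua$, whereas
\eqref{dec2} then requires $Z^{(\alpha,\alpha)}=0$. Making this correction
preserves the smoothness conditions and cannot increase $H_2$.

\section{Intersection graph dependence}\label{graph}

The first theorem takes a particularly simple form if each $X\uj\in\Z^d$ is a
function of $(Y_i,\,i\in I_j)$, where the $Y_i$ are independent. Let
$B_j:=\{j\}\cup\{k\colon I_j\cap I_k\neq\emptyset\}$, and use the decomposition
\[
 Z\uj:=\sum_{k\in B_j}X^{(k)};\qquad \tX\ujk:=X^{(k)},\qquad
 Z\ujk:=\sum_{l\in B_k\setminus B_j}X^{(l)},\qquad k\in B_j.
\]
Write $\gamma:=d^{-3/2}\max_j\E|X\uj|^3$ and $b:=m^{-1}\sum_j|B_j|^2$.

\begin{corollary}
If $\gamma<\infty$ and the smoothness conditions of Theorem~\ref{sums} hold, then
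\[
 \dtv\bigl(\law(W),\DN_d(\mu,V)\bigr)
 \le(d\kappa/m)^{1/2}+(d+14\kappa d^2\gamma b\log m)\,\e .
\]
\end{corollary}

\begin{proof}
Here $W\uj$ is independent of $X\uj$, and $W\ujk$ of $(X\uj,X^{(k)})$, so that
$\chi_1=\chi_2=\chi_3=0$. By the triangle inequality, each of the four sums
defining $H_2$ is bounded by a sum over at most $mb$ triples $(j,k,l)$, because
$\sum_j\sum_{k\in B_j}|B_k|=\sum_k|B_k|^2$. By H\"older's inequality, each triple
contributes at most $2d^{3/2}\gamma$. Hence $H_2\le2\gamma b$.
\end{proof}

Methods for bounding $\e$, together with applications, can be found in Sections~3
and~4 of Barbour \& Xia (2019).

\section{The proofs of Theorems \ref{general}, \ref{sums} and \ref{marked}}
\label{proofs}

All three proofs depend on the following observation.

\begin{lemma}\label{shift}
If $Y$ is $\e$-smooth, then, for every $y\in\R^d$,
\[
 \dtv\bigl(\law(Y+U+y),\law(Y+U)\bigr)\le\e|y|_1 .
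\]
\end{lemma}

\begin{proof}
Write $U+y=S+U'$, with $S\in\Z^d$ and $U'\in Q$. Then $U'$ is also uniform on
$Q$, so that $\E S=y$. Each $S_i$ is confined to two consecutive integers, and
therefore does not change sign; hence $\E|S|_1=|y|_1$. Given $U$, the laws of
$Y+S+U'$ and $Y+U'$ are within $\e|S|_1$ of each other, by the triangle
inequality. Now average over $U$, noting that $\law(Y+U')=\law(Y+U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $A\subset\Z^d$, and let $h$ be the indicator of $A+Q$. Let
$N\sim\mathcal N_d(0,V)$ be independent of $(W,U)$, and define
$h_\sigma(x):=\E h(\mu+x+\sigma N)$ for $\sigma>0$. We have to compare
\[
 \pr[W\in A]=\E h(W+U)\qquad\text{and}\qquad\DN_d(\mu,V)\{A\}=h_1(0).
\]
Differentiating the normal density gives the heat equation
$\partial_\sigma h_\sigma=\sigma\Tr(V\nabla^2h_\sigma)$ and, for unit vectors $u$
and $v$, the formulae
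\begin{align*}
 u^T\nabla h_\sigma(x)&=\sigma^{-1}\E\bigl\{h(\mu+x+\sigma N)\,u^TV^{-1}N\bigr\},\\
 u^T\nabla^2h_\sigma(x)v&=\sigma^{-2}\E\bigl\{h(\mu+x+\sigma N)\,
    \bigl[(u^TV^{-1}N)(v^TV^{-1}N)-u^TV^{-1}v\bigr]\bigr\}.
\end{align*}
The factors multiplying $h$ have mean zero, and variances at most $\lambda^{-1}$
and $2\lambda^{-2}$, respectively. Replacing $h$ by $h-1/2$ thus shows that
\begin{equation}\label{heat}
 |\nabla h_\sigma|\le\frac1{2\sigma\sqrt\lambda},\qquad
 \|\nabla^2h_\sigma\|\le\frac1{\sigma^2\lambda}.
\end{equation}

For $0\le t\le1$, set $\sigma(t):=(1+m^{-1}-t^2)^{1/2}$, and define
\[
 \psi(t):=\E h_{\sigma(t)}\bigl(t(W+U-\mu)\bigr),\qquad
 g(x):=\int_0^1(\nabla h_{\sigma(t)})\bigl(t(x-\mu)\bigr)\,dt .
\]
Then $g\in\mathcal G$, since \eqref{heat} gives
\[
 |g|\le\int_0^1\frac{dt}{2\sqrt{\lambda(1-t^2)}}=\frac{\pi}{4\sqrt\lambda},\qquad
 \|\nabla g\|\le\int_0^1\frac{t\,dt}{\lambda\sigma(t)^2}
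   =\frac{\log(m+1)}{2\lambda}\le K_2 .
\]
Because $\sigma(t)\sigma'(t)=-t$, the chain rule and the heat equation yield
\[
 \psi(1)-\psi(0)=\E\bigl\{(W+U-\mu)^Tg(W+U)-\Tr(V\nabla g(W+U))\bigr\}.
\]
This differs from the expectation in \eqref{stein} by
$|\E\{U^Tg(W+U)\}|\le\frac12(d/\lambda)^{1/2}$.

It remains to identify the endpoints, for which we use $\E|N|\le(dm)^{1/2}$.
Since $\psi(1)=\E h(W+U+m^{-1/2}N)$, Lemma~\ref{shift}, applied conditionally on
$N$, gives
\[
 |\psi(1)-\E h(W+U)|\le\e m^{-1/2}\E|N|_1\le d\e .
\]
Since $\sigma(0)^2=1+m^{-1}$, we have $\psi(0)=\E h_1(m^{-1/2}N)$, and
\eqref{heat} gives
\[
 |\psi(0)-h_1(0)|\le\tfrac12(\lambda m)^{-1/2}\E|N|\le\tfrac12(d/\lambda)^{1/2}.
\]
Adding these errors proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sums} and \ref{marked}]
We begin with Theorem~\ref{marked}. By (a) with $r=2$, $W=W\ua+Z\ua$ is
$\e$-smooth, and Theorem~\ref{general} applies. Fix $g\in\mathcal G$, and define
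\[
 M:=\E\nabla g(W+U),\qquad \varphi(x):=\E g(x+U)-M(x-\mu),
\]
and $J(x):=\nabla\varphi(x)=\E\nabla g(x+U)-M$. Since
$\E\{(W-\mu)^TM(W-\mu)\}=\Tr(VM)$, the expectation in \eqref{stein} is just
\[
 \Delta:=\E\{(W-\mu)^T\varphi(W)\}.
\]
We have
\begin{equation}\label{phi}
 \E J(W)=0,\qquad \|J+M\|\le K_2,\qquad \|M\|\le K_2,\qquad
 |\varphi(x)|\le K_1+K_2|x-\mu|.
\end{equation}
Moreover, if $Y$ is $\e$-smooth given $\mathcal F$ under some probability measure,
and if $y$ is $\mathcal F$-measurable, then Lemma~\ref{shift}, applied to the
bounded function $\nabla g$, shows that under this measure
\begin{equation}\label{key}
 \bigl\|\E\{J(Y+y)-J(Y)\mid\mathcal F\}\bigr\|\le L|y|,\qquad
 \text{where } L:=2d^{1/2}K_2\e .
\end{equation}

The first Campbell formula gives
\begin{equation}\label{split}
 \Delta=R_1+R_2+T_1-T_2,
\end{equation}
where
\begin{align*}
 R_1&:=\int_\Gamma\E_\alpha\bigl\{(\E_\alpha(X\ua\mid W\ua)-\mu\ua)^T
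        \varphi(W\ua)\bigr\}\,\nu(d\alpha),\\
 R_2&:=\int_\Gamma(\mu\ua)^T\bigl\{\E_\alpha\varphi(W\ua)-\E\varphi(W\ua)\bigr\}\,
        \nu(d\alpha),\\
 T_r&:=\int_\Gamma\E^r_\alpha\bigl\{\xi^T(\varphi(W)-\varphi(W\ua))\bigr\}\,
        \nu(d\alpha).
\end{align*}
Indeed, \eqref{split} is immediate for bounded functions $\varphi$, because
$H_0<\infty$. For our Lipschitz $\varphi$, compose it with the projection onto a
large ball about the origin, and let the radius tend to infinity. Dominated
convergence applies to $\Delta$ because $\Tr V<\infty$, to $R_1$ because we may
suppose that $\chi_1+\chi_3<\infty$, to $R_2$ by \eqref{finite}, and to $T_r$
because $H_1<\infty$. From \eqref{phi} and (c), we obtain
\begin{equation}\label{R}
 |R_1|\le K_1(dm)^{1/2}\chi_1+K_2dm\chi_3,\qquad
 |R_2|\le d^{1/2}mH_0(2K_1\eta+K_2\zeta).
\end{equation}

We now show that each $T_r$ is small. We have
$\varphi(W)-\varphi(W\ua)=\int_0^1J(W\ua+\theta Z\ua)Z\ua\,d\theta$. By (a) and
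\eqref{key}, conditioning on $(\xi,Z\ua)$, the term $\theta Z\ua$ can be removed
from the argument of $J$, changing $T_r$ by at most
\begin{equation}\label{e0}
 \tfrac12L\int_\Gamma\E^r_\alpha\{|\xi|\,|Z\ua|^2\}\,\nu(d\alpha).
\end{equation}
By \eqref{dec2} and \eqref{campbell2}, what is left is
\begin{equation}\label{left}
 \int_\Gamma\E^r_\alpha\{\xi^TJ(W\ua)Z\ua\}\,\nu(d\alpha)
 =\int_D\E^r_{\ab}\{\xi^TJ(W\ua)\tX\uab\}\,d\tau_r .
\end{equation}
For fixed $r$, $\alpha$ and $\beta$, let $\bar J:=\E^r_{\ab}J(W\uab)$, and write
\[
 J(W\ua)=\{J(W\ua)-J(W\uab)\}+\{J(W\uab)-\bar J\}+\bar J .
\]
We bound the contributions of these three terms to the integrand on the right of
\eqref{left}. By (b) and \eqref{key}, conditioning on $(\xi,\tX\uab,Z\uab)$, the
first contributes at most
\begin{equation}\label{e1}
 L\,\E^r_{\ab}\{|\xi|\,|\tX\uab|\,|Z\uab|\}.
\end{equation}
The second contributes the sum over $i$ and $l$ of the covariances of
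$\xi_i\tX_l\uab$ and $(J+M)_{il}(W\uab)$. By \eqref{phi}, conditioning on $W\uab$,
this is in modulus at most
\begin{equation}\label{e2}
 K_2\sum_{i,l=1}^dc^r_{\ab}(\xi_i\tX_l\uab\mid W\uab).
\end{equation}
For the third, we use $\E J(W)=0$ to write
\[
 \bar J=\{\E^r_{\ab}J(W\uab)-\E J(W\uab)\}+\E\{J(W\uab)-J(W\ua)\}
        +\E\{J(W\ua)-J(W)\}.
\]
The first difference is bounded using (c), and the other two using \eqref{key}
under $\pr$, conditioning on $Z\uab$ and on $Z\ua$, respectively. Hence the third
contribution is at most
\begin{equation}\label{e3}
 \E^r_{\ab}\{|\xi|\,|\tX\uab|\}\,\bigl(2K_2\eta+L\,\E|Z\uab|+L\,\E|Z\ua|\bigr).
\end{equation}
Integrating \eqref{e1}--\eqref{e3} with respect to $\tau_r$, adding \eqref{e0} and
summing over $r$ gives
\begin{align}
 |T_1|+|T_2|&\le\tfrac72Ld^{3/2}mH_2+K_2d^3m\chi_2+2K_2dmH_1\eta\notag\\
 &=K_2m\,\{7d^2H_2\e+d^3\chi_2+2dH_1\eta\}.\label{T}
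\end{align}
Since $K_1=(\kappa/m)^{1/2}$ and $K_2m=\kappa\log m$, Theorem~\ref{marked} follows
from \eqref{stein}, \eqref{split}, \eqref{R} and \eqref{T}.

The point process entered this argument only through \eqref{split} and
\eqref{left}, and we never used the fact that $X\ua$ is integer valued. For
Theorem~\ref{sums}, replace $\alpha$ by $j$ and $(\alpha,\beta)$ by $(j,k)$, take
$\nu$, $\tau_1$ and $\tau_2$ to be counting measures, and take all the Palm
distributions to be $\pr$. Then \eqref{split} and \eqref{left} follow from
\eqref{dec} by linearity of expectation, with $R_2=0$, and the argument applies
with $\eta=\zeta=0$.
\end{proof}

\end{document}
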